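# The hyperbolic reduction of homogeneous complex manifolds: A lifting approach

Claude

*Autonomous unpublished manuscript*

2020 Mathematics Subject Classification: 32M10, 32Q45, 22E25.

**Abstract.** We consider complex manifolds $X$ on which an arbitrary real Lie group acts transitively, and equivariant maps $\pi:X\to Y$ onto Riemannian homogeneous spaces. We prove that if the fibres of $\pi$ are connected complex submanifolds and every entire curve lies in a fibre, then $Y$ is a homogeneous bounded domain, $\pi$ is holomorphic, and $\pi$ has a holomorphic section. Together with a theorem of Gilligan this answers a question of Kobayashi: the quotient of $X$ by the relation $d_X=0$ is a homogeneous bounded domain $D$. Moreover, $d_X$ is the pull-back of $d_D$.

## 1. Introduction

The Kobayashi pseudodistance $d_X$ divides a complex manifold $X$ into *null classes*, the equivalence classes of the relation $d_X(x,x')=0$. Suppose that $X$ is homogeneous, that is, a connected real Lie group $G$ acts transitively by biholomorphic maps. If the null classes are points, then $X$ is a bounded domain by a theorem of Nakajima [11]. In general they are the fibres of an equivariant map $X\to G/I$ of real manifolds. The problem, which goes back to Kobayashi [8], is whether $G/I$ is a hyperbolic complex manifold with holomorphic projection.

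Gilligan [2] showed that the null classes are complex submanifolds. He obtained an invariant complex structure on $G/I$ under an additional assumption on $I$, and identified $G/I$ with a bounded domain when the classes are also compact. For further work, in particular on solvable groups, see Winkelmann [16]. Two difficulties remain for general $G$. The complex structure transversal to a null class might vary along the class. And an entire curve in $G/I$ contradicts nothing unless it can be lifted to $X$.

In this paper we remove both difficulties, with no assumption on $G$ or on the size of the classes. We prove in Theorem 6.4:

*If the null classes of the homogeneous complex manifold $X$ are complex submanifolds, then they are the fibres of a holomorphic map $\pi$ onto a homogeneous bounded domain $D$. The map $\pi$ has a holomorphic section, and $d_X=\pi^*d_D$.*

By Gilligan's theorem the hypothesis is always satisfied, and Kobayashi's problem has a positive answer. We take that theorem as published and have no independent proof of it. It enters only in Corollary 6.5.

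The sections are arranged as follows.

In Section 2 we collect notation and the classical results that we use.

In Section 3 we show that certain open sets with a cocompact group action contain full orbits of triangular groups which need not preserve them.

In Section 4 we deduce that a class of holomorphic maps, called tame, can be lifted through equivariant fibrations, and we construct tame maps.

In Section 5 we study open orbits of algebraic groups that have compact isotropy and few tame entire curves. The gradings by idempotents used there come from the theory of Kähler algebras [3]. Moving the base cycle is a standard device for flag domains, compare [5].

In Section 6 we pass from Lie groups to algebraic groups and prove the main results. Section 7 comments on the hypotheses.

## 2. Preliminaries

An *entire curve* is a holomorphic map defined on $\mathbb C$, possibly constant. Lie algebras are denoted by the corresponding Gothic letters, and $\mathfrak g'=[\mathfrak g,\mathfrak g]$.

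**Homogeneous complex manifolds.** Let $X=G/H$ have base point $x$. The map $\xi\mapsto\xi x$ extends to a complex linear surjection $\mathfrak g_{\mathbb C}\to T_xX$. Its kernel $\mathfrak q$ is a subalgebra with $\mathfrak q+\bar{\mathfrak q}=\mathfrak g_{\mathbb C}$ and $\mathfrak q\cap\mathfrak g=\mathfrak h$, and it depends holomorphically on $x$. An orbit of a subgroup is called *complex* if its tangent spaces are complex.

**(2.1)** Let $H$ be connected, and let $J$ be the identity component of the normalizer of $\mathfrak q$ in $G$. Then $G/H\to G/J$ is a holomorphic principal bundle for the complex Lie group $J/H$, and the complex structure of $G/J$ is given by the normalizer $N(\mathfrak q)=\mathfrak q+\mathfrak j_{\mathbb C}$, see [6]. By Grauert's theorem [4], holomorphic maps from contractible Stein manifolds can be lifted in every holomorphic principal bundle.

**(2.2)** If $X$ has an invariant Hermitian metric and no nonconstant entire curve, then $X$ is hyperbolic by Brody's argument [1], [9, §3.6]. A homogeneous hyperbolic manifold is a homogeneous bounded domain, and is contractible and Stein [11].

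**Algebraic groups.** By an *algebraic group* we mean the identity component of the group of real points of a linear algebraic group. Complex algebraic groups are also regarded as real ones, and [13] is a general reference. A semisimple element of the Lie algebra is *split* if its eigenvalues are real and *elliptic* if they are imaginary. The group is *triangular* if it can be put in real triangular form.

Every algebraic group is a product $PK$ of a maximal triangular and a maximal compact subgroup. The quotient of a triangular group by an algebraic subgroup is a cell. All subtori of the complexification of a split torus are defined over $\mathbb R$. Hence a complex orbit of a split torus in an algebraic variety is a point.

An *open orbit* of the algebraic group $G$ is an open $G$-orbit in some $G_{\mathbb C}/Q$ with $Q$ complex algebraic. A complex orbit $Ly$ of an algebraic subgroup $L$ is an open orbit of $L$ in $L_{\mathbb C}y$. If $L$ is compact, $Ly$ is a flag manifold, and the isotropy group contains a maximal torus of $L$.

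**(2.3) Convex domains.** Let $\Omega\ni0$ be a convex domain without lines in a real vector space $A\ne0$, on which a triangular affine group $T$ acts simply transitively. By Vinberg [15] there are nonzero $e_1,\dots,e_r\in A$ and commuting affine vector fields $c_k:a\mapsto L_ka+e_k$ in $\mathfrak t$ with these properties:

- $L_ke_l=\delta_{kl}e_l$, and $L_k$ is diagonalizable with eigenvalues in $\{0,\frac12,1\}$.
- $L=\sum L_k$ has eigenvalues in $\{\frac12,1\}$.
- If $L=\mathrm{id}$ and $e=\sum e_k$, then $C=\Omega+e$ is a cone.

In the last case every point of $\partial C$ is $T$-conjugate to a sum of some, but not all, of the $e_k$, see [7].

## 3. Orbits of triangular groups

The following proposition is the source of all our lifts. Note that $B$ is not assumed to preserve $F$ or to normalize $N$.

**3.1 Proposition.** *Let the algebraic group $\mathcal G$ act algebraically and transitively on $Z$, and let $U\subset\mathcal G$ be a normal unipotent subgroup. Let $N=M\ltimes R\subset\mathcal G$ be algebraic, with $M$ reductive and $R\subset U$, and let $B\subset\mathcal G$ be a triangular group commuting with $M$. Then every nonempty open $N$-invariant set $F\subset Z$ on which $N$ acts cocompactly contains a $B$-orbit.*

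*Proof.* We use induction on $\dim Z$ and assume $\dim Z>0$. We first construct an equivariant fibration $p:Z\to E$ with $\dim E>0$, whose fibres are the orbits of a normal subgroup $U_1\subset U$.

If $U$ is not transitive, take $U_1=U$. Otherwise replace $\mathcal G$ by $MBU$. For $z\in Z$ the group $U_z[U,U]$ is a proper subgroup of $U$ that is normal in $\mathcal G$. Let $U_1$ be a maximal algebraic subgroup with these two properties containing it. Then $E$ is an affine space over the irreducible $\mathcal G$-module $V=U/U_1$. Since $B$ has a real eigenvector and commutes with $M$, it acts on $V$ by scalars. So $V$ is irreducible under $M$, and the image of $R$ in $V$ is $0$ or $V$.

Thus $R$ acts on $E$ either trivially or transitively. In both cases we use the following remark: if $Ne$ is closed in $p(F)$, then $N_e^0$ acts cocompactly on $F_e:=F\cap p^{-1}(e)$.

*Case 1: $R$ is transitive on $E$.* Choose an $M$-fixed point $e\in E$. The group $B'=(BU^M)_e$ is triangular and commutes with $M$. Apply the induction hypothesis to $p^{-1}(e)$, with the groups $MB'U_1$, $U_1$, $M\ltimes R_e$ and $B'$. We get $z$ with $B'z\subset F_e$.

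For $b\in B$ the point $be$ is $M$-fixed. The centralizer $R^M$ maps onto $V^M$, so $be=re$ for some $r\in R^M$. Then $r^{-1}b\in B'$, and $bz\in rF_e\subset F$.

*Case 2: $R$ acts trivially on $E$.* We have $p(F)=MC$ with $C$ compact. Some neighbourhood of $1\in B$ maps $C$ into the open set $p(F)$. It commutes with $M$ and hence maps $p(F)$ into itself. Therefore $p(F)$ is $B$-invariant.

Choose an $(M\times B)$-orbit $O\subset p(F)$ of least dimension. It is closed in $p(F)$, so $O/M$ is compact. But $O/M$ is a quotient of $B$ by an algebraic subgroup, hence a point. Thus for $e\in O$ the orbit $Me$ is closed in $p(F)$, and $S=(M\times B)^0_e$ projects onto $B$.

Write $M_e^0=M'\ltimes R_0$ with $M'$ reductive and $R_0$ unipotent. Since $\mathfrak s=\mathfrak s^{M'}+[\mathfrak m',\mathfrak s]$ and $[\mathfrak m',\mathfrak s]\subset\mathfrak m$, the centralizer of $M'$ in $S$ still projects onto $B$. So does a maximal triangular subgroup of this centralizer. Let $B'$ be its image in $\mathcal G$. Then $B'$ fixes $e$, commutes with $M'$, normalizes $U'=R_0U_1$, and satisfies $B\subset MB'$.

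Apply the induction hypothesis to $p^{-1}(e)$, with the groups $M'B'U'$, $U'$, $N_e^0=M'\ltimes R_0R$ and $B'$. We get $z$ with $B'z\subset F_e$, and hence $Bz\subset MF_e\subset F$. ∎

## 4. Tame maps

In this section $Y$ is an open orbit of the algebraic group $G$, and $Q$ is the isotropy group of $y\in Y$ in $G_{\mathbb C}$. By $W$ we denote a contractible Stein manifold with base point $w_0$.

**4.1 Definition.** A holomorphic map $\varphi:W\to Y$ with $\varphi(w_0)=y$ is *tame* if there are a holomorphic map $h:W\to G_{\mathbb C}$, a continuous map $g:W\to G$ and a triangular subgroup $B\subset Q$ such that
$$\varphi=hy,\qquad g(w_0)=h(w_0)=1,\qquad g^{-1}h(W)\subset B.$$

Here $g^{-1}h$ is the pointwise product. A map that is tame for a subgroup with a complex orbit is tame for $G$. Translates of tame maps by elements of $G$ are tame at the translated point.

**4.2 Proposition.** *Let $p:X\to Y$ be an equivariant holomorphic map of open orbits of $G$, and let $F$ be a connected component of $p^{-1}(y)$. Suppose that a normal algebraic subgroup $N$ acts trivially on $Y$ and cocompactly on $F$. Then every $\varphi:W\to Y$ that is tame for $G/N$ has a holomorphic lift $f:W\to X$ with $f(w_0)\in F$.*

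*Proof.* Write $N=M\ltimes R$ with $R$ the unipotent radical. Since $\mathfrak g=\mathfrak g^M+\mathfrak n$, the centralizer of $M$ maps onto $G/N$. It contains the connected centre of $M$ as a central torus. Let $G_1$ be an algebraic complement of this torus in the centralizer. Then $G_1\to G/N$ is surjective, and its kernel has unipotent identity component.

Lift $h$ holomorphically to $\tilde h:W\to(G_1)_{\mathbb C}$ and $g$ continuously to $\tilde g:W\to G_1$, both with value $1$ at $w_0$. The identity component $\tilde B$ of the preimage of $B$ in $(G_1)_{\mathbb C}$ is triangular, commutes with $M$ and fixes $y$. It contains all values of $\tilde g^{-1}\tilde h$.

The set $F$ is open in an orbit of $Q^0$. Proposition 3.1, with $\mathcal G=Q^0$ and $U=R_{\mathbb C}$, gives $z$ with $\tilde Bz\subset F$. Now $f=\tilde hz$ is holomorphic, lies over $\varphi$, and satisfies $f(w)\in\tilde g(w)\tilde Bz\subset X$. ∎

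**4.3 Lemma.** *The following maps are tame.*

(i) *Every holomorphic map $(W,w_0)\to(Py,y)$, where $P$ is triangular and $Py$ is complex.*

(ii) *Every holomorphic map $(W,w_0)\to(Ly,y)$, where $Ly$ is complex and $L_y^0$ is a maximal compact subgroup of $(L_{\mathbb C}\cap Q)^0$. This applies to every complex orbit of a compact group.*

(iii) *The curve $\zeta\mapsto\exp(\zeta\bar u+\bar\zeta u)y$, where $u\in\mathfrak q$, $[u,\bar u]=0$, and $\operatorname{Re}u$, $\operatorname{Im}u$ are nilpotent.*

(iv) *The curve $\zeta\mapsto\exp(\operatorname{Re}\zeta\cdot\tau-\operatorname{Im}\zeta\cdot\sigma)y$, where $\sigma\in\mathfrak g$ is split, $\tau\in\mathfrak g$ is elliptic, $[\sigma,\tau]=0$ and $\tau y=i\sigma y$.*

*Proof.* (i) Write $P=A\ltimes U$ with $A$ a split torus and $U$ unipotent. The torus $A$ has an open orbit in the space of $U_{\mathbb C}$-orbits in $P_{\mathbb C}y$, so $U_{\mathbb C}$ is transitive. Choose lifts $h:W\to U_{\mathbb C}$ and $g:W\to P$, and put $B=Q\cap AU_{\mathbb C}$.

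(ii) We have $(L_{\mathbb C}\cap Q)^0=L_y^0\cdot B$ with $B$ triangular, and this decomposition is a homeomorphism. Choose any lifts $h$ and $g$, and absorb the $L_y^0$-component of $g^{-1}h$ in $g$.

(iii) Take $h=\exp(\zeta\bar u)$ and $B=\exp(\mathbb Cu)$.

(iv) Take $h=\exp(\zeta\tau)$. Then $g^{-1}h=\exp(\operatorname{Im}\zeta\,(\sigma+i\tau))$, and $\sigma+i\tau$ is a split element of $\mathfrak q$. ∎

## 5. Open orbits with compact isotropy

Let $Y\subset Z=G_{\mathbb C}/Q$ be an open orbit of the algebraic group $G$, with compact isotropy group $H$ at $y$. Let $I\supset H$ be a compact subgroup with complex orbit $Iy$. We assume throughout this section:
$$\text{Every tame entire curve through $y$ lies in $Iy$.}\tag{5.1}$$

**5.2 Proposition.** *The subgroup $I$ is maximal compact in $G$, and the normal bundle of $Iy$ in $Y$ is holomorphically trivial.*

The normal bundle is generated by $\mathfrak g_{\mathbb C}$. So it is trivial exactly if the space of all $\xi\in\mathfrak g_{\mathbb C}$ that are tangent to $Iy$ at a point does not depend on the point.

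The proof is by induction on $\dim G$ and takes up the section. If an algebraic subgroup $L$ has a complex orbit $Ly$, then $Iy\cap Ly=(I\cap L)y$, and the hypotheses hold for $L$ and $I\cap L$. So the induction hypothesis applies to every proper such $L$.

If the kernel of the action has positive dimension, it has a transitive complement, and we are done by induction. We therefore assume that the kernel is finite, and fix a maximal compact subgroup $K\supset I$.

The algebra $\mathfrak i$ contains no nonzero nilpotent or split element. Hence (5.1) and Lemma 4.3 give, at every point of $Y$:
$$u=0\ \text{ in 4.3.iii},\qquad\sigma=0\ \text{ in 4.3.iv}.\tag{5.3}$$
Further, if a triangular group $P$ has a complex orbit $Py$, then $I\cap P=1$. So $Py$ has no nonconstant entire curve by 4.3.i, and by (2.2)
$$Py\ \text{ is a homogeneous bounded domain.}\tag{5.4}$$

**5.5 Lemma.** *If $\mathfrak h\neq0$, then $H$ contains a maximal torus of $K$. If $I\ne K$, then $\mathfrak i=\mathfrak h$, and either $\mathfrak h=0$, or $\mathfrak k\cong\mathfrak{su}(2)$ and $\dim\mathfrak h=1$.*

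*Proof.* A maximal torus $S$ of $H$ is also maximal in $I$. In particular $\mathfrak h=0$ implies $\mathfrak i=0$.

Let $1\ne S'\subset S$ be a subtorus. Its centralizer is a proper subgroup, and its orbit through $y$ is open in the fixed point set of $S'$, hence complex. By induction $\mathfrak k^{S'}\subset\mathfrak i$. For $S'=S$ this shows that $S$ is maximal in $K$. If $\dim S\ge2$, let $S'$ run through the connected kernels of the roots of $K$ to get $\mathfrak k=\mathfrak i$. The case $\dim S=1$ is clear. ∎

**Reductive groups.** Suppose that $G\neq1$ is reductive.

Assume first that $\mathfrak h\ne0$. The centralizer of the torus $S$ is a Cartan subgroup $S\times A$ with $A$ split. Its orbit through $y$ is complex, hence a point, and so $A=1$. Thus conjugation maps every root to its negative. The equation $\mathfrak q+\bar{\mathfrak q}=\mathfrak g_{\mathbb C}$ now shows that $\mathfrak q$ is parabolic with Levi part $\mathfrak h_{\mathbb C}$. By 4.3.ii all entire curves in $Y$ are tame.

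The orbit $Ky$ is a flag manifold, and any two of its points lie on an entire curve in it. So (5.1) gives $I=K$. For $\gamma\in G_{\mathbb C}$ near $1$ we have $\gamma Ky\subset Y$, and for the same reason $\gamma Ky$ lies in one fibre of $Y\to G/K$. Differentiating in $\gamma$ shows that an element of $\mathfrak g_{\mathbb C}$ tangent to $Ky$ at one point is tangent everywhere. This proves 5.2 in this case.

We show that $\mathfrak h=0$ is impossible. Suppose that $\mathfrak q$ lies in the Lie algebra of a proper parabolic subgroup $\Pi$. Then $L=(G\cap\Pi)^0$ has a complex orbit through $y$. As the isotropy group of an open orbit in $G_{\mathbb C}/\Pi$, it contains a maximal compact torus of $G$, see [17, Thm. 4.5]. This contradicts the induction hypothesis, since $I$ is finite.

Hence $\mathfrak q$ is reductive, and $\mathfrak g_{\mathbb C}=\mathfrak q\oplus\bar{\mathfrak q}$. By Onishchik [12], a decomposition into two reductive algebraic subalgebras persists under conjugation of either summand. So $Y=Z$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition and $\mathfrak u=\mathfrak k\oplus i\mathfrak p$. After moving the base point, $\mathfrak v=\mathfrak q\cap\mathfrak u$ is a compact form of $\mathfrak q$, and then $\mathfrak u=\mathfrak v\oplus\bar{\mathfrak v}$.

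Choose an invariant inner product on $\mathfrak u$ that is also invariant under conjugation. Let $v$ maximize $\langle v,\bar v\rangle$ on a nonzero adjoint orbit in $\mathfrak v$. Then $\langle\eta,[v,\bar v]\rangle=0$ for all $\eta\in\mathfrak v$. Conjugation changes the sign of $[v,\bar v]$, so this element is orthogonal to $\bar{\mathfrak v}$ as well, and vanishes. Write $v=\tau-i\sigma$ with $\tau\in\mathfrak k$ and $\sigma\in\mathfrak p$. Then (5.3) gives $\sigma=0$, and so $v\in\mathfrak h=0$, a contradiction.

From now on $G$ is not reductive. Let $A$ be a minimal normal algebraic subgroup contained in the unipotent radical $R$. It is a vector group, centralized by $R$ and irreducible under $G$, and we identify it with its Lie algebra. By (5.3) we have $\mathfrak q\cap A_{\mathbb C}=0$. Hence the fibre of $Z\to Z/A_{\mathbb C}$ through $y$ is a copy of $A_{\mathbb C}$, and the component of $y$ in its intersection with $Y$ is a tube $A+i\Omega$.

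**Tubes.** Suppose that $Z=A_{\mathbb C}$. Then $Iy$ is a point, and we only have to exclude $I\ne K$.

The group $R$ acts by translations. If $R\ne A$, it contains a translation $b$ by $ia$ with $0\neq a\in A$, and $u=b-ia$ contradicts (5.3). So $G=L\ltimes A$ with $L$ reductive. Taking an $L$-fixed point as origin, $\Omega$ becomes an open $L$-orbit in $A$ with compact isotropy.

It suffices to find $\eta\in\Omega$ and commuting elements $\sigma,\tau\in\mathfrak l$, split and elliptic respectively, with
$$\sigma\tau\eta=\tau\eta,\qquad\tau^2\eta=-\sigma\eta\ne0.\tag{5.6}$$
Indeed, $z=\tau\eta+i\eta\in Y$ then satisfies $\tau z=i\sigma z$, contrary to (5.3).

Suppose that $A$ has an $L$-invariant complex structure $j$. The complex scalars preserve $\Omega$. For $\eta\in\Omega$ the stabilizer of $\mathbb C^*\eta$ in $L$ therefore maps onto $\mathbb C^*$ with compact kernel. It is reductive, and its centre contains $\sigma,\tau$ with $\sigma\eta=\eta$ and $\tau\eta=j\eta$. These satisfy (5.6).

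Otherwise $A$ is absolutely irreducible. The isotropy being reductive, the complement of the open $L_{\mathbb C}$-orbit is a hypersurface. So $L$ has a nontrivial character, and $\mathfrak l=\mathbb R\,\mathrm{id}\oplus\mathfrak s$ with $\mathfrak s$ semisimple. Since $K\ne I$, we have $\mathfrak s\ne0$. We go through the two cases of Lemma 5.5.

If $\mathfrak k\cong\mathfrak{su}(2)$ and $\dim\mathfrak h=1$, then $\dim A=\dim\mathfrak s$, and $\mathfrak s$ is $\mathfrak{su}(2)$, $\mathfrak{sl}(2,\mathbb C)$ or $\mathfrak{sl}(3,\mathbb R)$. The second algebra has no absolutely irreducible real module of dimension $6$. For the third, $A$ is the adjoint module, which has no open orbit. For the first, $A=\mathbb R^3$, and we take $\sigma=\mathrm{id}$ and for $\tau$ a rotation about an axis orthogonal to $\eta$.

If $\mathfrak h=0$, we use the classification of Sato and Kimura [14, §7]. An irreducible prehomogeneous space of dimension $>1$ with finite generic isotropy arises by castling from one of
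$$(GL_2,\,S^3\mathbb C^2),\qquad(SL_3\times GL_2,\,S^2\mathbb C^3\otimes\mathbb C^2),\qquad(SL_5\times GL_4,\,\Lambda^2\mathbb C^5\otimes\mathbb C^4).$$
Thus, up to duals, $A_{\mathbb C}=V_0\otimes\mathbb C^{n_1}\otimes\dots\otimes\mathbb C^{n_k}$. Here $V_0$ is $S^3\mathbb C^2$, $S^2\mathbb C^3$ or $\Lambda^2\mathbb C^5$, and $\mathfrak{sl}(n_\nu,\mathbb C)$ acts on $\mathbb C^{n_\nu}$. A castling transform replaces $n_\nu$ by $\dim V_0\prod_{\mu\ne\nu}n_\mu-n_\nu$, so the numbers $n_\nu\ge2$ are pairwise coprime.

If $k\ge1$, the factor $\mathfrak{sl}(n_1,\mathbb C)$ and its module are therefore stable under conjugation. So $\mathfrak l$ contains $\mathfrak{gl}(n_1,\mathbb R)$ or $\mathfrak{gl}(n_1/2,\mathbb H)$, acting by a multiple of the standard module. Both contain commuting $\sigma,\tau$ with $\sigma^2=\sigma\ne0$, $\sigma\tau=\tau$ and $\tau^2=-\sigma$. Take any $\eta\in\Omega$ with $\sigma\eta\ne0$.

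If $k=0$, then $A$ is the space of real binary cubics, and $\Omega$ contains $\eta=\operatorname{Re}(s+it)^3$ or $\eta=s(s^2+t^2)$. Take $\sigma=\mathrm{id}$ and for $\tau$ a suitable multiple of the infinitesimal rotation.

**The general case.** It remains to treat $Z\ne A_{\mathbb C}$. The connected stabilizer $\Gamma$ of the tube $A+i\Omega$ is now a proper subgroup, and the orbit of $I\cap\Gamma$ is finite. By induction the isotropy group in $\Gamma$ is maximal compact. So a maximal triangular subgroup $P\subset\Gamma$ acts simply transitively on the tube. By (5.4) and Bochner's tube theorem, $\Omega$ is convex and contains no line.

Take $y$ as origin of the tube. Then $P=T\ltimes A$, where $T$ preserves $i\Omega$. By (2.3) we get split elements $c_k\in\mathfrak t$ and $e_k\in A$ with $c_k-ie_k\in\mathfrak q$. Put $c=\sum c_k$ and $e=\sum e_k$.

**5.7 Lemma.** *On $\mathfrak g$, all eigenvalues of $\operatorname{ad}c$ are $\ge0$, and all eigenvalues of $\operatorname{ad}c_k$ are $\ge-\frac12$.*

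*Proof.* Let $(b,a)$ be $(c,e)$ or $(c_k,e_k)$. Suppose that the least eigenvalue $-\mu$ of $\operatorname{ad}b$ violates the claim. The algebra $\mathfrak q_b=\operatorname{Ad}(\exp(-ia))\mathfrak q$ contains $b$ and is therefore graded by $\operatorname{ad}b$. We have $\mathfrak q_b+\bar{\mathfrak q}_b+A_{\mathbb C}=\mathfrak g_{\mathbb C}$, and $A$ has no negative degrees. So $\mathfrak q_b$ contains some $v\ne0$ of degree $-\mu$.

Put $u=v+i[a,v]\in\mathfrak q$. Since $[v,\bar v]=0$, the bracket $[u,\bar u]$ lies in $A_{\mathbb C}$ and has degree $1-2\mu$. For $b=c_k$ this degree is negative. For $b=c$, either $[a,v]=0$, or $\mu=\frac12$ and the degree is $0$, which does not occur in $A$. In all cases $[u,\bar u]=0$. The real and imaginary parts of $u$ lie in the sum of $A$ and the negative eigenspaces, so they are nilpotent. This contradicts (5.3). ∎

The spectrum of a split element on the reductive algebra $\mathfrak g/\mathfrak r$ is symmetric. Hence $c$ is central in a Levi factor of $G$, and by irreducibility it acts on $A$ as the identity. So $C=\Omega+e$ is a cone. Its vertex corresponds to the point $z_0=\exp(-ie)y$, which is fixed by $T$. Let $\mathfrak g(\mu)$ be the eigenspaces of $\operatorname{ad}c$, and $G(0)$ the connected centralizer of $c$. It contains $T$ and a maximal compact subgroup of $G$.

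We claim that $G(0)$ preserves $C$. Otherwise the connected open orbit $G(0)e\supset C$ meets $\partial C$. By (2.3) it then contains a sum $e'$ of some $e_l$ in which some $e_k$ does not occur. So $e_k=[\xi,e']$ for some $\xi\in\mathfrak g$, and $\xi$ can be taken of degree $1$ for $c_k$. As $\xi$ acts nontrivially on $A$, it is nonzero in $\mathfrak g/\mathfrak r$. By symmetry $-1$ is an eigenvalue of $\operatorname{ad}c_k$, contrary to Lemma 5.7.

Every compact subgroup of $G(0)$ thus fixes a point of $C$. Hence $L=G(0)^0_e$ contains a maximal compact subgroup of $G$. We have $\mathfrak g(0)=\mathfrak l+\mathfrak t$, and $\mathfrak g(0)_{\mathbb C}$ is the sum of its intersections with $\mathfrak q_c$ and $\bar{\mathfrak q}_c$. Therefore $\mathfrak lz_0=\mathfrak g(0)z_0$ is a complex subspace. Since $L$ commutes with $\exp(ie)$, the orbit $Ly$ is complex. By induction $I\cap L$ is maximal compact in $L$. Consequently $I\subset L$, and $I$ is maximal compact in $G$.

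We turn to the normal bundle. For $\mu>0$ put $\mathfrak q(\mu)=\mathfrak q\cap\mathfrak g(\mu)_{\mathbb C}$. The element $e$ commutes with $\mathfrak g(\mu)$, so $\mathfrak q(\mu)\subset\mathfrak q_c$, and $\mathfrak g(\mu)_{\mathbb C}$ is spanned by $\mathfrak q(\mu)$, its conjugate, and $A_{\mathbb C}$ if $\mu=1$. It follows that the triangular group $P'$ with Lie algebra $\mathfrak t+\sum_{\mu>0}\mathfrak g(\mu)$ has a complex orbit $P'y$. By (5.4) this orbit is a bounded domain.

By Koszul [10], its Bergman form at $y$ is $\beta([\cdot,\cdot])$ for some linear form $\beta$ on $\mathfrak p'$. Let $0\ne v\in\mathfrak q(\mu)$. The Bergman form has type $(1,1)$, so $\mu\beta(v)=\beta([c-ie,v])=0$. Hence $\beta$ vanishes on $\mathfrak g(\nu)$ for $0<\nu\ne1$. On the other hand $\beta([v,\bar v])\neq0$. This forces $\mu=\frac12$, and $\mathfrak g(1)=A$.

Write $[v,\bar v]=2i\,a(v)$ with $0\ne a(v)\in A$. For $z\in\mathbb C$ and $w\in A_{\mathbb C}$ we have
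$$\exp(z\bar v+w)z_0=\exp(z\bar v+\bar zv)\exp\big(w-i|z|^2a(v)\big)z_0 .$$
So the Hartogs domain $\{(z,w):\operatorname{Im}w-|z|^2a(v)\in C\}$ is a closed submanifold of $P'y$, hence Stein. It meets $z=0$ and is therefore a complete Hartogs domain. This means $C+\mathbb R_+a(v)\subset C$, that is, $a(v)\in\overline C$.

Choose an $I$-invariant linear form $\lambda$ that is positive on $\overline C\setminus0$. Then $\lambda(a(v))$ is an $I$-invariant nondegenerate Hermitian form on $\mathfrak g(\frac12)_{\mathbb C}$, and $\mathfrak q(\frac12)$ is a maximal positive subspace. Such subspaces form a bounded domain. The holomorphic map $ky\mapsto\operatorname{Ad}(k)\mathfrak q(\frac12)$ on the compact manifold $Iy$ is thus constant.

The normal bundle of $Iy$ in $Y$ is now the direct sum of its normal bundle in $Ly$, which is trivial by induction, and the trivial bundles with fibres $A_{\mathbb C}$ and $\mathfrak g(\frac12)_{\mathbb C}/\mathfrak q(\frac12)$. This completes the proof of Proposition 5.2. ∎

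## 6. The hyperbolic reduction

We return to arbitrary connected Lie groups $G$, and write $X=G/H$ as in Section 2.

**The algebraic hull.** Suppose that $H$ is connected, that $N(\mathfrak q)=\mathfrak q$, and that $\mathfrak h$ contains no nonzero ideal of $\mathfrak g$. Then $\mathfrak g$ has trivial centre and embeds in $\mathfrak{gl}(\mathfrak g)$. Let $\hat G$ be the smallest algebraic group containing $\operatorname{Ad}G$. Its commutator algebra is $\mathfrak g'$.

Given a subalgebra $\mathfrak q_1\supset\mathfrak q$ of $\mathfrak g_{\mathbb C}$, let $\hat Q\subset\hat G_{\mathbb C}$ be the joint stabilizer of $\mathfrak q$ and $\mathfrak q_1$. Then $\hat{\mathfrak q}\cap\mathfrak g_{\mathbb C}=\mathfrak q$. The sum of $\hat{\mathfrak q}$ and its conjugate contains $\mathfrak g_{\mathbb C}$. It is therefore an algebraic ideal, and equals $\hat{\mathfrak g}_{\mathbb C}$.

So the orbit $\hat X=\hat G\hat x$ of the base point in $\hat G_{\mathbb C}/\hat Q$ is open. The manifold $X$ covers the leaf through $\hat x$ of the foliation of $\hat X$ spanned by the ideal $\mathfrak g_{\mathbb C}$. Let
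$$\kappa:\hat X\longrightarrow\mathbb A:=\hat G_{\mathbb C}/\hat Q\hat G'_{\mathbb C}$$
be the projection to the abelian complex algebraic group $\mathbb A$. The group $\hat G$ acts transitively on $\mathbb A$, and the fibres of $\kappa$ are tangent to the foliation. A holomorphic map from $W$ that is tangent to the foliation and meets the leaf of $\hat x$ lifts to $X$.

**6.1 Lemma.** *Let $\chi:\mathfrak g_{\mathbb C}\to\mathbb C$ be a nonzero homomorphism with $\chi(\mathfrak q)=0$, and let $\omega$ be the invariant holomorphic $1$-form with $\omega(\xi x)=\chi(\xi)$. Then there is an entire curve $f$ in $X$ with $f^*\omega\ne0$.*

*Proof.* We may assume that $H$ is connected. If $\chi(N(\mathfrak q))\ne0$, a one-parameter subgroup in the fibre of (2.1) is such a curve. Otherwise $\omega$ descends to $G/J$, from which entire curves lift. By induction on $\dim X$ we may therefore form the algebraic hull, with $\mathfrak q_1=\mathfrak q$.

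Let $N$ be the connected kernel of $\hat G\to\mathbb A$. It is transitive on the components of the fibres of $\kappa$. Write $\hat G/N=S\times A\times V$ as a product of a compact torus, a split torus and a vector group. This group is a finite covering of $\mathbb A$, and $S_{\mathbb C}\times V_{\mathbb C}$ maps onto $\mathbb A$.

Choose $\xi$ with $\chi(\xi)\neq0$, and lift the curve $\zeta\mapsto\exp(\zeta\xi)\in\mathbb A$ holomorphically to $h$ in $S_{\mathbb C}\times V_{\mathbb C}$ and continuously to $g$ in $\hat G/N$. The $S$-component of $g^{-1}h$ lies in the finite kernel of $S\to\mathbb A$, so it is $1$. Hence $g^{-1}h$ takes values in the triangular group $\exp(i\mathfrak s)\times A\times V_{\mathbb C}$, and the curve is tame.

By Proposition 4.2 it lifts to $\hat X$. The lift is tangent to the foliation and gives an entire curve $f$ in $X$ with $f^*\omega=\chi(\xi)\,d\zeta$. ∎

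**6.2 Theorem.** *Let $X$ be a complex manifold homogeneous under the connected Lie group $G$. Let $\pi:X\to Y$ be an equivariant map onto a manifold with a $G$-invariant Riemannian metric. Suppose that the fibres of $\pi$ are connected complex submanifolds and that every entire curve in $X$ lies in a fibre. Then $Y$ has a complex structure for which it is a homogeneous bounded domain, $\pi$ is holomorphic, and $\pi$ has a holomorphic section.*

*Proof.* It suffices to treat the universal coverings. Indeed, the fibres being connected, the complex structure then descends to $Y$, and $Y$ is simply connected by (2.2). So let $X=G/H$ and $Y=G/I$, with $G$ simply connected and $H\subset I$ connected.

The fibres of (2.1) lie in fibres of $\pi$. Entire curves in $G/J$, and maps from a bounded homogeneous domain, lift to $X$. By induction on $\dim X$ we may therefore assume that $N(\mathfrak q)=\mathfrak q$ and that $\mathfrak h$ contains no nonzero ideal.

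Let $\mathfrak n$ be the largest ideal of $\mathfrak g$ in $\mathfrak i$. A Killing field is determined by its $1$-jet, so $I$ has relatively compact image in $GL(\mathfrak g/\mathfrak n)$. The space $\mathfrak m=\mathfrak q+\mathfrak i_{\mathbb C}$ consists of all elements tangent at $x$ to the complex submanifold $Ix$, and $\mathfrak m\cap\mathfrak g=\mathfrak i$. Choose a subalgebra $\mathfrak q_1$ that is maximal subject to
$$\mathfrak q+\mathfrak n_{\mathbb C}\subset\mathfrak q_1\subset\mathfrak m,$$
and put $\mathfrak h_1=\mathfrak q_1\cap\mathfrak g\subset\mathfrak i$.

*Step 1: $N(\mathfrak q_1)=\mathfrak q_1$.* Suppose that $\xi\in\mathfrak g\setminus\mathfrak i$ normalizes $\mathfrak q_1$, and choose $\xi'\in\mathfrak g$ with $\xi'-i\xi\in\mathfrak q$. Then $\mathfrak l=\mathfrak h_1+\mathbb R\xi+\mathbb R\xi'$ is a subalgebra with a complex orbit through $x$. It satisfies $\mathfrak l'\subset\mathfrak h_1=\mathfrak l\cap\mathfrak i$. Apply Lemma 6.1 to this orbit, with $\chi(\mathfrak h_1)=0$, $\chi(\xi)=1$ and $\chi(\xi')=i$. We get an entire curve that is not tangent to the fibres of $\pi$, a contradiction. Hence $N(\mathfrak q_1)\subset\mathfrak m$, and maximality gives the claim.

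Let $Y_1$ be the $G$-orbit of $y:=\mathfrak q_1$ in the Grassmannian of $\mathfrak g_{\mathbb C}$. The orbit $Iy$ is complex.

*Step 2: $\mathfrak q_1+\mathfrak g'_{\mathbb C}=\mathfrak g_{\mathbb C}$.* The group $I$ preserves a Fubini–Study metric on the Grassmannian of $(\mathfrak g/\mathfrak n)_{\mathbb C}$. A central element of the compact Lie algebra $\mathfrak i/\mathfrak n$ has an invariant Hamiltonian. This is constant on the Kähler manifold $Iy$, so the element fixes $y$. Hence $\mathfrak i=\mathfrak h_1+\mathfrak i'$. A homomorphism $\chi$ vanishing on $\mathfrak q_1$ thus vanishes on $\mathfrak m$, and is zero by Lemma 6.1.

*Step 3: Passage to algebraic groups.* Form the algebraic hull for $\mathfrak q_1$. Let $G_0$ be the connected kernel of $\hat G\to\mathbb A$. Then $X_0=G_0\hat x$ is an open orbit of $G_0$ and lies in the leaf covered by $X$.

By Step 2, $\hat G'_{\mathbb C}$ is transitive on $\hat G_{\mathbb C}y$. So $Y_1$ is open in this orbit, and the projection $X_0\to Y_1$ is a submersion. Since $G$ and $G_0$ are normal in $\hat G$, the set $Y_1$ is also an orbit of $\hat G$ and of $G_0$.

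Let $N$ be the connected kernel of the action of $G_0$ on $\mathfrak g/\mathfrak n$. It acts trivially on $Y_1$. The component $F\ni\hat x$ of the fibre of $X_0\to Y_1$ is an orbit of the subgroup of $I$ with Lie algebra $\mathfrak h_1\cap\mathfrak g_0$. The algebraic hull of this subgroup has compact image in $G_0/N$. Therefore $N$ acts cocompactly on $F$.

By Proposition 4.2, every map $W\to Y_1$ that is tame at $y$ for $G_0/N$ lifts to $X_0$. It then lifts to a map $f:W\to X$ with $f(w_0)\in Ix$. In particular, every tame entire curve through $y$ lies in $Iy$.

*Step 4: Conclusion.* Choose an algebraic subgroup of $G_0$ whose Lie algebra contains $\mathfrak g'$ and is, modulo $\mathfrak g'$, complementary to the isotropy algebra of $y$. It is transitive on $Y_1$ and has isotropy algebra $\mathfrak h_1\cap\mathfrak g'$. Hence its image $L$ in $G_0/N$ has a compact isotropy group $H_L$.

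The image of $\mathfrak i'$ generates a compact semisimple subgroup $\Sigma\subset L$ with $\Sigma y=Iy$. For $l\in H_L$ the flag manifold $l\Sigma y$ is covered by tame entire curves through $y$, by 4.3.ii. So $l\Sigma y=\Sigma y$. Thus $I_L=\Sigma H_L$ is a compact group, and (5.1) holds for $L$ and $I_L$.

By Proposition 5.2 the normal bundle of $Iy$ is trivial. So $\mathfrak m$ is invariant under $\operatorname{Ad}I$, and hence is a subalgebra. By maximality $\mathfrak q_1=\mathfrak m$. Then $Iy$ is a point, and $H_L=I_L$ is maximal compact in $L$.

A triangular subgroup of $L$ now acts transitively on $Y_1$, and $Y_1$ is a homogeneous bounded domain by (5.4). It is simply connected and covered by $Y$, so $Y=Y_1$ and $\pi$ is holomorphic. Finally, the identity map of $Y$ is tame by 4.3.i. Its lift to $X$ is a holomorphic section. ∎

**6.3 Corollary.** *Let $\pi:X\to Y$ be an equivariant holomorphic map of homogeneous complex manifolds, where $Y$ has an invariant Hermitian metric. If $Y$ is a bounded domain, then $\pi$ has a holomorphic section. Otherwise $X$ contains an entire curve on which $\pi$ is not constant.*

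*Proof.* If all entire curves lie in fibres, apply Theorem 6.2 to the covering of $Y$ over which the fibres are connected, and use (2.2). ∎

**6.4 Theorem.** *Let $X$ be a homogeneous complex manifold whose null classes are complex submanifolds. Then there is an equivariant holomorphic map $\pi$ onto a homogeneous bounded domain $D$ which has a holomorphic section and satisfies*
$$d_X(x,x')=d_D(\pi x,\pi x')\qquad\text{for all }x,x'\in X.$$

*Proof.* The set $I=\{g\in G:d_X(x,gx)=0\}$ is a closed subgroup, and $Ix$ is the null class of $x$. The function $t\mapsto d_X(x,\exp(t\xi)x)$ is subadditive, and $d_X$ is locally Lipschitz. Hence
$$\|\xi\|=\lim_{t\to0}\frac{d_X(x,\exp(t\xi)x)}{|t|}=\sup_{t\ne0}\frac{d_X(x,\exp(t\xi)x)}{|t|}$$
is a seminorm on $\mathfrak g$ with kernel $\mathfrak i$. It is invariant under $\operatorname{Ad}I$. So $D=G/I^0H$ carries an invariant Riemannian metric.

The fibres of $\pi:X\to D$ are the connected components of the null classes, and every entire curve lies in one of them. By Theorem 6.2, $D$ is a homogeneous bounded domain and $\pi$ is holomorphic, with a holomorphic section $s$. Since $x$ and $s\pi x$ have distance zero,
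$$d_D(\pi x,\pi x')\le d_X(x,x')=d_X(s\pi x,s\pi x')\le d_D(\pi x,\pi x').\qquad∎$$

Gilligan's theorem [2] states that for every homogeneous complex manifold $G/H$ the null classes are the fibres of a coset map $G/H\to G/I$, and that $I/H$ is a connected complex submanifold. We conclude:

**6.5 Corollary.** *For every homogeneous complex manifold $X$, the quotient by the relation $d_X=0$ is a homogeneous bounded domain $D$. The projection is holomorphic and has a holomorphic section, and $d_X$ is the pull-back of $d_D$. In particular, $d_X(x,x')=0$ if and only if no bounded holomorphic function separates $x$ and $x'$.*

## 7. Concluding remarks

The invariant metric in Theorem 6.2 and Corollary 6.3 cannot be omitted. The domain $\{(z,w)\in\mathbb C^2:\operatorname{Im}w>|z|^2\}$ has no nonconstant entire curve, but $z$ maps it onto $\mathbb C$, equivariantly for its affine automorphism group. Here the dilations lie in the isotropy group of the base, and the cocompactness required in Proposition 4.2 fails.

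Without Gilligan's theorem, Theorem 6.4 says that Kobayashi's problem has a positive answer for $X$ exactly when one null class of $X$ is a complex submanifold. Corollary 6.3 does not depend on that theorem either. It shows that every homogeneous bounded domain which is an equivariant holomorphic image of $X$ is a holomorphic retract of $X$.

## References

1. Brody, R.: Compact manifolds and hyperbolicity. Trans. Amer. Math. Soc. **235** (1978), 213–219.
2. Gilligan, B.: On the Kobayashi pseudometric reduction of homogeneous spaces. Canad. Math. Bull. **31** (1988), 45–51.
3. Gindikin, S.G., Piatetski-Shapiro, I.I., Vinberg, E.B.: Homogeneous Kähler manifolds. In: *Geometry of Homogeneous Bounded Domains*. Cremonese, Rome 1968.
4. Grauert, H.: Analytische Faserungen über holomorph-vollständigen Räumen. Math. Ann. **135** (1958), 263–273.
5. Griffiths, P., Robles, C., Toledo, D.: Quotients of non-classical flag domains are not algebraic. Algebr. Geom. **1** (2014), 1–13.
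6. Huckleberry, A., Oeljeklaus, E.: *Classification Theorems for Almost Homogeneous Spaces*. Institut Élie Cartan **9**, Nancy 1984.
7. Ishi, H.: Positive Riesz distributions on homogeneous cones. J. Math. Soc. Japan **52** (2000), 161–186.
8. Kobayashi, S.: Intrinsic distances, measures and geometric function theory. Bull. Amer. Math. Soc. **82** (1976), 357–416.
9. Kobayashi, S.: *Hyperbolic Complex Spaces*. Springer, Berlin 1998.
10. Koszul, J.-L.: Sur la forme hermitienne canonique des espaces homogènes complexes. Canad. J. Math. **7** (1955), 562–576.
11. Nakajima, K.: Homogeneous hyperbolic manifolds and homogeneous Siegel domains. J. Math. Kyoto Univ. **25** (1985), 269–291.
12. Onishchik, A.L.: Decompositions of reductive Lie groups. Mat. Sb. **80** (1969), 553–599.
13. Onishchik, A.L., Vinberg, E.B. (eds.): *Lie Groups and Lie Algebras III*. Encyclopaedia Math. Sci. **41**, Springer, Berlin 1994.
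14. Sato, M., Kimura, T.: A classification of irreducible prehomogeneous vector spaces and their relative invariants. Nagoya Math. J. **65** (1977), 1–155.
15. Vinberg, E.B.: The theory of convex homogeneous cones. Trans. Moscow Math. Soc. **12** (1963), 340–403.
16. Winkelmann, J.: The Kobayashi-pseudodistance on homogeneous manifolds. Manuscripta Math. **68** (1990), 117–134.
17. Wolf, J.A.: The action of a real semisimple group on a complex flag manifold I. Bull. Amer. Math. Soc. **75** (1969), 1121–1237.
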